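\documentclass[onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\RL}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calN}{\mathcal{N}}

\begin{document}

\title{Fractional Superadditivity of Entropy Power:\\ A Short Proof from a Single Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Madiman and Ghassemi proved that the entropy power of subset sums of independent
random vectors is a fractionally superadditive set function, which gives an outer bound
on the Stam region. We give a short, self-contained proof. We transform the total sum
into a standard Gaussian vector, and observe that the ratio of the entropy power of a
subset sum to that of the total is at most the fraction of the Gaussian's variance
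explained by the subset sum. The theorem then follows from the orthogonality of
martingale differences. The argument uses no Fisher information, heat flow or polytope
geometry, and it works in every dimension without moment or smoothness assumptions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The differential entropy and the entropy power of a random vector $X$ in $\RL^d$ with
density $f$ are
\[
h(X)=\E\log\frac{1}{f(X)}, \qquad \calN(X)=e^{2h(X)/d}.
\]
Throughout, $h(X)<\infty$ means that the positive part of $\log(1/f(X))$ is integrable.
The value $h(X)=-\infty$ is allowed, and then $\calN(X)=0$. Lower bounds on the entropy
power of a sum begin with Shannon \cite{Sha48} and Stam \cite{Sta59}. They are basic tools
both for the entropic central limit theorem \cite{Bar86, ABBN04} and for converse
theorems in network information theory \cite{Ber74}.

Given independent random vectors $X_1,\ldots,X_n$ in $\RL^d$ and a nonempty subset $s$ of
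$[n]=\{1,\ldots,n\}$, put
\[
Y_s=\sum_{i\in s}X_i .
\]
Madiman and Ghassemi \cite{MG19} introduced the following object to record all the
inequalities that hold among the numbers $\calN(Y_s)$.

\begin{defn}
The Stam region $\Gamma(n)$ consists of the set functions $s\mapsto\calN(Y_s)$ obtained,
in any finite dimension, from independent random vectors $X_1,\ldots,X_n$ that have
densities and satisfy $h(Y_{[n]})<\infty$.
\end{defn}

A {\it fractional partition} of $[n]$ is a family of weights $\beta_s\geq 0$, indexed by
the nonempty subsets of $[n]$, with $\sum_{s\ni i}\beta_s=1$ for every $i$. The class
$\Gamma_{FSA}(n)$ of {\it fractionally superadditive} functions consists of the
nonnegative set functions $v$ such that $v([n])\geq\sum_s\beta_s v(s)$ for all fractional
partitions. The main result of \cite{MG19}, which confirmed a conjecture of Barron and
Madiman, is the following.

\begin{thm}[{\cite[Theorem 1]{MG19}}]\label{thm:fsa}
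For all $n$, the Stam region $\Gamma(n)$ is contained in $\Gamma_{FSA}(n)$. That is, if
$X_1,\ldots,X_n$ are independent random vectors in $\RL^d$ with densities and
$h(Y_{[n]})<\infty$, then every fractional partition $\beta$ satisfies
\begin{equation}\label{eq:fsa}
\calN(X_1+\cdots+X_n)\geq\sum_s\beta_s\,\calN\bigg(\sum_{i\in s}X_i\bigg).
\end{equation}
\end{thm}

In \cite{MG19} this is reduced to an inequality of Madiman and Barron \cite{MB07}, whose
proof goes through Fisher information and the heat flow. The purpose of this note is to
prove Theorem~\ref{thm:fsa} directly, without assuming any entropy power inequality.

Every random vector $S$ with a density can be turned into a standard Gaussian vector
$T(S)$ by its Knothe--Rosenblatt map $T$, which is recalled in
Section~\ref{sec:prelim}. On the real line this is simply $T=\Phi^{-1}\circ F$, where $F$
and $\Phi$ are the distribution functions of $S$ and of the standard normal law. Our new
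ingredient is the following bound, in which $|\cdot|$ is the Euclidean norm.

\begin{thm}\label{thm:key}
Let $Y$ and $Z$ be independent random vectors in $\RL^d$. Suppose that $Y$ has a density
and that $S=Y+Z$ satisfies $h(S)<\infty$. Let $G=T(S)$, where $T$ is the
Knothe--Rosenblatt map of $S$. Then $h(Y)<\infty$ and
\begin{equation}\label{eq:key}
\calN(Y)\leq\calN(S)\cdot\frac1d\,\E\big|\E[G\mid Y]\big|^2 .
\end{equation}
\end{thm}

The reason is easy to see when $d=1$ and questions of regularity are set aside. We have
$\E[G\mid Y]=U(Y)$, where $U(y)=\E\,T(y+Z)$ is again increasing, with
$U'(Y)=\E[T'(S)\mid Y]$. Changing variables and using the concavity of the logarithm,
\[
h(U(Y))-h(Y)=\E\log U'(Y)\geq\E\log T'(S)=h(G)-h(S).
\]
Since Gaussians maximize entropy for a given second moment,
$h(U(Y))\leq h(G)+\frac12\log\E\,U(Y)^2$, and \eqref{eq:key} follows.

The point of \eqref{eq:key} is that $G$ depends only on the total sum. All subset sums
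are therefore compared with projections of one and the same vector, and \eqref{eq:fsa}
reduces to an elementary fact about $L^2$.

Section~\ref{sec:prelim} proves that fact and describes the map $T$.
Section~\ref{sec:proofs} contains complete proofs of the two theorems.
Section~\ref{sec:rmks} compares the argument with earlier ones and notes some by-products.

\section{Preliminaries}
\label{sec:prelim}

We need two standard lemmas, and include their proofs. The first divides the variance of
a function of independent variables among those variables.

\begin{lem}\label{lem:var}
Let $G$ be a square-integrable, mean-zero, $\RL^d$-valued function of the independent
random vectors $X_1,\ldots,X_n$. There are numbers $v_1,\ldots,v_n\geq0$ with sum
$\E|G|^2$ such that, for every nonempty $s\subset[n]$,
\[
\E\big|\E[G\mid Y_s]\big|^2\leq\sum_{i\in s}v_i .
\]
\end{lem}

\begin{proof}
The martingale differences
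\[
\Delta_i=\E[G\mid X_1,\ldots,X_i]-\E[G\mid X_1,\ldots,X_{i-1}]
\]
are orthogonal and sum to $G$. Put $v_i=\E|\Delta_i|^2$. By independence,
$\E[\Delta_i\mid (X_j)_{j\neq i}]=\E[\Delta_i\mid X_1,\ldots,X_{i-1}]=0$, so
$\E[\Delta_i\mid Y_s]=0$ whenever $i\notin s$. Hence $\E[G\mid Y_s]$ is the orthogonal
projection of $\sum_{i\in s}\Delta_i$ onto the functions of $Y_s$, and its squared norm
is at most $\sum_{i\in s}v_i$.
\end{proof}

\begin{rmk}
Lemma~\ref{lem:var} is a dual form of the variance drop inequality, which originates with
Hoeffding \cite{Hoe48} and was brought to bear on entropy in \cite{ABBN04, MB07}.
Courtade \cite{Cou20} derives a projection form of that inequality from Shearer's lemma.
The martingale decomposition is the one in the usual proof of the Efron--Stein inequality
\cite[Section 3.1]{BLM13}.
\end{rmk}

The second lemma concerns the map of Rosenblatt \cite{Ros52} and Knothe \cite{Kno57}.
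Write $\varphi=\Phi'$, and let $\gamma_\sigma(x)=\prod_{k=1}^d\sigma^{-1}\varphi(x_k/\sigma)$
be the density of $N(0,\sigma^2I_d)$. Let $S$ have density $f$ on $\RL^d$. After a change
on a null set, $f$ factors into conditional densities as $f=f_1\cdots f_d$. Here $f_k$ is
a Borel function of $(x_1,\ldots,x_k)$ that is a probability density in $x_k$ for each
fixed $(x_1,\ldots,x_{k-1})$. The {\it Knothe--Rosenblatt map} $T=(T_1,\ldots,T_d)$ of $S$
is given by
\[
T_k(x)=\Phi^{-1}\bigg(\int_{-\infty}^{x_k}f_k(x_1,\ldots,x_{k-1},t)\,dt\bigg)\in[-\infty,\infty].
\]
Set $J_k=f_k/\varphi(T_k)$ where $T_k$ is finite, and $J_k=0$ elsewhere. Let $e_k$ denote
the $k$-th coordinate vector.

\begin{lem}\label{lem:KR}
The vector $G=T(S)$ is standard Gaussian. Almost surely,
\begin{equation}\label{eq:jac}
f(S)=\gamma_1(G)\prod_{k=1}^dJ_k(S),
\end{equation}
with all factors positive and finite. Moreover, $T_k$ is nondecreasing in $x_k$, and
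\begin{equation}\label{eq:ftc}
T_k(x+be_k)-T_k(x+ae_k)=\int_a^bJ_k(x+te_k)\,dt
\end{equation}
whenever $a<b$ and both terms on the left are finite.
\end{lem}

\begin{proof}
Condition on the first $k-1$ coordinates of $S$, which determine $G_1,\ldots,G_{k-1}$.
The $k$-th coordinate then has the continuous distribution function $\Phi\circ T_k$, so
$G_k$ is conditionally standard normal. Thus $G$ is standard Gaussian, and in particular
almost surely finite. Now \eqref{eq:jac} holds by the definition of $J_k$, and
$0<f(S)<\infty$ almost surely. Monotonicity is clear. Finally, \eqref{eq:ftc} is the chain
rule: on the segment in question $\Phi\circ T_k$ is absolutely continuous with derivative
$f_k$, and takes values in a compact subset of $(0,1)$, on which $\Phi^{-1}$ is smooth.
\end{proof}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:key}}

Let $g$ and $f$ be the densities of $Y$ and $S$, and put $V=\E[G\mid Y]$. Fix any
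$\sigma>0$ with $\sigma^2>\E|V|^2/d$. It suffices to show that
$h(Y)\leq h(S)+d\log\sigma$. Indeed, this gives $\calN(Y)\leq\sigma^2\calN(S)$, and we may
then let $\sigma^2$ decrease to $\E|V|^2/d$.

\medskip
\noindent{\bf Averaging the map.}
Let $D_k=\{y:\E|T_k(y+Z)|<\infty\}$, and define
\[
U_k(y)=\E\,T_k(y+Z)\quad(y\in D_k),\qquad K_k(y)=\E\,J_k(y+Z)\quad(y\in\RL^d).
\]
Since $Y$ and $Z$ are independent and $G$ is integrable, almost surely
\[
Y\in D_k,\qquad U_k(Y)=V_k,\qquad K_k(Y)=\E[J_k(S)\mid Y]>0 .
\]
Put $q_k=\sigma^{-1}\varphi(U_k/\sigma)K_k$ on $D_k$, and $q_k=0$ off $D_k$. This is a
nonnegative Borel function of $(y_1,\ldots,y_k)$ alone.

Because $T_k$ is monotone in $x_k$, the set $D_k$ meets any line parallel to $e_k$ in an
interval (possibly empty). Taking $x=y+Z$ in \eqref{eq:ftc} and applying Tonelli's theorem
shows that, between any two points of this interval, the increment of $U_k$ is the
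integral of $K_k$. So on this interval $\Phi(U_k/\sigma)$ is locally absolutely continuous
with derivative $q_k$. As $0\leq\Phi\leq1$, it follows that $\int q_k\,dy_k\leq1$.
Integrating in the order $y_d,\ldots,y_1$ gives
\begin{equation}\label{eq:sub}
\int_{\RL^d}q_1\cdots q_d\,dy\leq1 .
\end{equation}

\medskip
\noindent{\bf Comparing the entropies.}
Consider the random variables
\[
R_0=\frac{\gamma_\sigma(V)\prod_{k=1}^dK_k(Y)}{g(Y)}=\frac{(q_1\cdots q_d)(Y)}{g(Y)},
\qquad
R_k=\frac{J_k(S)}{K_k(Y)}\quad(1\leq k\leq d).
\]
By \eqref{eq:sub}, $\E R_0\leq1$. In particular each $K_k(Y)$ is almost surely finite,
and so $\E[R_k\mid Y]=1$ for $k\geq1$. All these variables are almost surely positive, and
the bound $\log r\leq r-1$ shows that $\E\log R_k$ exists in $[-\infty,0]$ for
$0\leq k\leq d$.

The $K_k(Y)$ cancel in the product $R_0R_1\cdots R_d$, which by \eqref{eq:jac} equals
$\gamma_\sigma(V)f(S)/\big(\gamma_1(G)g(Y)\big)$. Taking logarithms,
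\[
\log\frac1{g(Y)}=\log\frac1{f(S)}+d\log\sigma
+\frac12\bigg(\frac{|V|^2}{\sigma^2}-|G|^2\bigg)+\sum_{k=0}^d\log R_k .
\]
Each term on the right has an integrable positive part. Hence so does the left side, and
we may take expectations term by term in $[-\infty,\infty)$. Since
$\E|V|^2/\sigma^2<d=\E|G|^2$, we obtain $h(Y)\leq h(S)+d\log\sigma$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:fsa}}

Let $S=Y_{[n]}$, let $G=T(S)$, and take $v_1,\ldots,v_n$ from Lemma~\ref{lem:var}. Their
sum is $\E|G|^2=d$. Theorem~\ref{thm:key}, applied with $Y=Y_s$ and $Z=S-Y_s$, gives
\begin{equation}\label{eq:core}
\calN(Y_s)\leq\frac{\calN(S)}{d}\,\E\big|\E[G\mid Y_s]\big|^2
\leq\frac{\calN(S)}{d}\sum_{i\in s}v_i
\end{equation}
for every nonempty $s$. Therefore
\[
\sum_s\beta_s\,\calN(Y_s)\leq\frac{\calN(S)}{d}\sum_{i=1}^nv_i\sum_{s\ni i}\beta_s=\calN(S),
\]
which is \eqref{eq:fsa}. \hfill$\Box$

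\section{Remarks}
\label{sec:rmks}

\begin{enumerate}

\item With weight $1$ on each singleton, \eqref{eq:fsa} is the Shannon--Stam inequality.
With weight $1/(n-1)$ on each set of size $n-1$, it is the inequality by which Artstein,
Ball, Barthe and Naor \cite{ABBN04} proved that entropy is monotone in the central limit
theorem. Shorter proofs of this monotonicity appear in \cite{TV06, MB07, Shl07, Cou16},
and Lau, Nair and Ng \cite{LNN23} obtain the Fisher information counterpart of
\eqref{eq:fsa} from a mutual information inequality. These works first establish an
inequality for Fisher information or mean-square error, and reach entropy through
Gaussian perturbation.

For Theorem~\ref{thm:fsa} itself, the route of \cite{MB07, MG19} requires the projection
identity for scores, the ANOVA decomposition, a version of the Fisher information
inequality for perturbed subset sums, the integrated de Bruijn identity, an optimization
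over weights, and the rationality of the extreme fractional partitions. Of these steps,
only the variance inequality has a counterpart above, namely Lemma~\ref{lem:var}.

\item The closest precedent for Theorem~\ref{thm:key} is Rioul's proof \cite{Rio17} of the
Shannon--Stam inequality, which also combines triangular maps with the concavity of the
logarithm and needs no flow. There each of the two summands is written as the image of its
own Gaussian vector, and the pair of Gaussians is rotated. Here a single map sends the sum
to a Gaussian and is averaged over the omitted summands. This is what allows overlapping
subsets to be treated together. Transport towards the Gaussian is also the starting point
of Cordero-Erausquin's proof \cite{Cor02} of the logarithmic Sobolev inequality.

\item The inequality of \cite{MB07} is stated for real random variables of finite
variance, and justifying de Bruijn's identity without moment assumptions takes additional
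work (see \cite{EGK26}). In our argument the only second moments that occur are those of
$G$ and its projections, so this issue does not arise. The proof also shows that the
entropies of all subset sums exist as soon as $h(Y_{[n]})<\infty$. When
$h(Y_{[n]})=+\infty$, \eqref{eq:fsa} is trivial.

\item It is noted in \cite[Section V]{MG19} that Theorem~\ref{thm:fsa} is equivalent to
the existence of numbers $r_1,\ldots,r_n\geq0$ with $\sum_{i\in s}r_i\geq\calN(Y_s)$ for
all $s$, and with equality for $s=[n]$. Inequality \eqref{eq:core} exhibits such numbers:
one may take $r_i=\calN(S)\,\E|\Delta_i|^2/d$.

\item Each coordinate of $G$ is a function of $S$ with mean zero and variance one.
Theorem~\ref{thm:key} therefore implies
\[
\calN(Y)\leq\rho^2\,\calN(Y+Z),
\]
where $\rho$ is the maximal correlation of $Y$ and $Y+Z$. This is the entropy analogue of
the contraction of Fisher information on which Courtade's proof \cite{Cou16} of
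monotonicity is based.

\end{enumerate}

\end{document}
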